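# The Optimal Errors-and-Erasures Trade Off with Feedback on Every Discrete Memoryless Channel above the Critical Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal trade off between the error exponent and the erasure exponent of fixed length block codes with feedback is determined for every discrete memoryless channel, at all rates above the critical rate and for all erasure exponents. The answer is Gallager's exponent with a penalty term, obtained from a scalar Hamilton–Jacobi equation that describes codes with two messages. First the solution of this equation is shown to have a convexity property. Then an inner bound is derived with an encoder that moves between communication and control according to the posterior and the time left. A matching outer bound is derived with a straight line argument whose break point is chosen adaptively. The same formula holds in part of the region below the critical rate, in particular at every rate for small erasure exponents. Finally the penalty is evaluated in closed form for all binary input channels and all pairwise reversible channels, and a channel with three inputs is given for which this closed form fails.

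## I. Introduction

Noiseless feedback leaves the capacity of a discrete memoryless channel (DMC) unchanged [1]. Above the critical rate it also leaves the error exponent of fixed length block codes unchanged. This was proved by Dobrushin [2] for symmetric channels, and for all DMCs by Nakiboğlu [3], who completed a sketch of Augustin [4]. At these rates feedback becomes useful once the decoder may declare an erasure. In this work we determine exactly how useful it is, with no symmetry assumption.

Two lines of research lead to this question. The first concerns variable length codes. Burnashev [5] found their error exponent, and Yamamoto and Itoh [6] attained it by repeating a fixed length code with erasures. These results give the best error exponent when the erasure probability only has to vanish. They do not cover the case where the erasure probability, which is the probability of missing a deadline, must also decay exponentially.

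The second line concerns the trade off itself, which Forney [7] introduced for codes without feedback. The closest work to ours is that of Nakiboğlu and Zheng [8], who studied it with feedback. Their inner bound uses one communication phase and one control phase, both of fixed length. Their outer bound extends the straight line bound of Shannon, Gallager and Berlekamp [9], combining Haroutunian's exponent [10] with the exponents of erasure free codes with two messages. The bounds meet at zero erasure exponent and, for symmetric channels above the critical rate, at the erasure free end of the curve. We know of no published determination of the curve between these ends.

We show that above the critical rate the best exponent of $P_{\rm x}+e^{nT}P_{\rm e}$, a weighted sum of the erasure and error probabilities, is

$$\max_{0\le\rho\le1}\big[E_0(\rho)-\rho R-T\,S(E_0(\rho))\big].$$

Here $E_0$ is Gallager's function and $S$ is computed from the Chernoff divergences between pairs of input letters. This determines the whole trade off. For many channels $S$ is the inverse of a concave envelope. In general it is not, and the erasure free two message exponents used in [8] do not give the right penalty.

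Section II gives the model and states the result. Section III studies two messages, using the monotone scheme method of Barles and Souganidis [18] and an intersection argument in the style of Sturm and Matano [19]. Section IV derives the inner bound. Its encoder descends from the tilted posterior encoders of Zigangirov [12] and D'yachkov [13]. Section V derives the outer bound, using Augustin's subblocks and averaging [3], [4] together with the splitting argument of [8], [9]. Both bounds use regularized maxima as potentials, a device from online learning [20]. Section VI treats special cases.

Below the critical rate feedback improves the exponent even without erasures, as shown for various channels in [11]–[15]. Our result reaches into that region but does not exhaust it.

## II. Model and Notation

### A. Codes and Exponents

The channel $W$ has finite alphabets $\mathcal X$ and $\mathcal Y$ and capacity $C>0$. Every output is reachable from some input, and $e^{-B}$ is the smallest non-zero transition probability. Logarithms are natural.

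The message is uniform on a set of size $M\ge2$. Each input is a function of the message and the past outputs. After $n$ channel uses the decoder names a message or erases. The erasure probability is $P_{\rm x}$ and the undetected error probability is $P_{\rm e}$. For $E_{\rm x}>0$, let $\mathcal E(R,E_{\rm x})$ be the supremum of $\liminf -n^{-1}\ln P_{\rm e}$ over code sequences with $\liminf n^{-1}\ln M\ge R$ and $\liminf -n^{-1}\ln P_{\rm x}\ge E_{\rm x}$.

If the zero-error capacity is positive, error free codes attain an erasure exponent equal to the sphere packing exponent [8, Sec. V]. Together with [3] this settles that case. **We therefore assume that any two inputs have a common output.**

For $\theta\ge0$ let $J(M,n,\theta)$ be the minimum of $P_{\rm x}+e^\theta P_{\rm e}$. This criterion is linear, so randomization does not lower it. For $w=(w_1,\dots,w_M)\ge0$ define

$$Q_0(w)=\min\Big\{\sum_m w_m,\ e^\theta\Big(\sum_m w_m-\max_m w_m\Big)\Big\},$$

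$$Q_{j+1}(w)=\min_{x_1,\dots,x_M}\sum_y Q_j\big(w_1W(y|x_1),\dots,w_MW(y|x_M)\big).\tag{1}$$

Backward induction gives $J(M,n,\theta)=Q_n(1,\dots,1)/M$. Each $Q_j$ is a minimum of linear forms with non-negative coefficients. Hence it is nondecreasing, homogeneous of degree one and superadditive. Zero entries of $w$ can be deleted. For $M=2$ we write $q_j(a,b)$ for $Q_j(a,b)$.

### B. Functions of the Channel

For $\rho\ge0$ put $s=1/(1+\rho)$ and

$$W_P(y)=\Big(\sum_xP(x)W(y|x)^s\Big)^{1/s},\qquad E_0(\rho)=\max_P\Big[-\ln\sum_yW_P(y)\Big].$$

The function $E_0$ is continuous and strictly increasing. The ratio $E_0(\rho)/\rho$ is nonincreasing and tends to $C$ as $\rho\downarrow0$ [16, Sec. 5.6]. The sphere packing exponent is $E_{sp}(R)=\sup_{\rho\ge0}[E_0(\rho)-\rho R]$. Above the critical rate this supremum is attained with $\rho\le1$.

For real $\sigma$ put

$$\mu_{xx'}(\sigma)=-\ln\sum_yW(y|x)^{1-\sigma}W(y|x')^{\sigma},\qquad \mu(\sigma)=\max_{x,x'}\mu_{xx'}(\sigma),$$

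where the sum is over the common outputs of $x$ and $x'$. Each $\mu_{xx'}$ is concave, but $\mu$ need not be. The function $\mu$ is non-negative, satisfies $\mu(1-\sigma)=\mu(\sigma)$, and is Lipschitz with some constant $L$. Let $\mu_{\min}$ and $\mu_{\max}$ be its extreme values on $[0,1]$.

Let $v(t,z)$, for $t\ge0$ and real $z$, be the viscosity solution of

$$v_t=\mu(v_z),\qquad v(0,z)=v_0(z):=\max\{\min(0,z),\,-1,\,z-1\}.\tag{2}$$

Define

$$u(t)=v(t,0),\qquad S(E)=\sup_{t\ge0}\,[tE-u(t)].\tag{3}$$

Recall that $f$ is a *subsolution* if $\phi_t\le\mu(\phi_z)$ at every local maximum of $f-\phi$ with $t>0$ and $\phi$ smooth. It is a *supersolution* if the reverse inequality holds at local minima, and a solution if it is both. Lipschitz initial data have a unique Lipschitz solution. A Lipschitz subsolution $f$ and supersolution $g$ satisfy the comparison principle [17, Sec. V]

$$(f-g)(t,z)\le\max_{|z'-z|\le Lh}(f-g)(t-h,z'),\qquad 0\le h\le t.\tag{4}$$

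### C. The Optimal Trade Off

Call $\bar\rho\ge1$ *admissible* if $\mu(\sigma)>E_0(\bar\rho)$ for all $\sigma\in[1/(1+\bar\rho),1/2]$. The value $\bar\rho=1$ is always admissible. Indeed $e^{-E_0(1)}$ is an average of the numbers $e^{-\mu_{xx'}(1/2)}$ under some $P\times P$. The diagonal terms equal one, so this average exceeds $e^{-\mu(1/2)}$. By continuity, slightly larger values of $\bar\rho$ are admissible too.

Fix an admissible $\bar\rho$ and put $\bar E=E_0(\bar\rho)$. Let $\bar\tau$ be the left derivative of $S$ at $\bar E$, and let

$$\bar R=\sup_{\rho>\bar\rho}\frac{E_0(\rho)-\bar E}{\rho-\bar\rho},\qquad \Lambda(R,T)=\max_{0\le\rho\le\bar\rho}\big[E_0(\rho)-\rho R-T\,S(E_0(\rho))\big].$$

**Theorem 1.** *Let $R>0$ and $T\ge0$, and suppose that one of the following holds.*

*(a) The supremum defining $E_{sp}(R)$ is attained with $\rho\le\bar\rho$. This includes every rate above the critical rate.*

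*(b) $R/\bar R+T\bar\tau\ge1$.*

*Then*

$$\lim_{n\to\infty}-\frac1n\ln J(\lceil e^{nR}\rceil,n,nT)=\Lambda(R,T).\tag{5}$$

*In case (a), for every $0<E_{\rm x}\le E_{sp}(R)$,*

$$\mathcal E(R,E_{\rm x})=E_{\rm x}+\sup_{0<\rho\le\bar\rho}\frac{E_0(\rho)-\rho R-E_{\rm x}}{S(E_0(\rho))},\tag{6}$$

*and $\mathcal E(R,E_{\rm x})=E_{sp}(R)$ for every larger $E_{\rm x}$.*

In (6), a fraction with zero denominator is read as $+\infty$ if its numerator is non-negative, and as $-\infty$ otherwise.

Since $J(M,n,0)\le J(M,n,\theta)\le e^\theta J(M,n,0)$, bounds for $T=0$ follow from those for $T>0$ by letting $T\downarrow0$. We take $T>0$ in the proofs.

## III. The Trade Off for Codes with Two Messages

The following lemma, proved in the Appendix, gives (2) its operational meaning.

**Lemma 1.** *As $\theta\to\infty$, the function $-\theta^{-1}\ln q_{\lfloor\theta t\rfloor}(1,e^{-\theta z})$ converges to $v(t,z)$, uniformly on compact sets. Moreover $0\le v_z\le1$ and $v(t,-z)=v(t,z)-z$.*

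It follows that $\mu_{\min}\le v_t\le\mu_{\max}$, so $u\ge u(0)=0$. Since $v_0(z)\ge(z-1)/2$, comparison with a linear solution gives

$$u(t)\ge t\mu(1/2)-1/2.\tag{7}$$

Thus $S$ is finite, convex, continuous and nondecreasing on $[0,\mu(1/2))$, with $S(0)=0$.

For $0\le E\le\bar E$, let $\sigma_E$ be the smallest $\sigma\in[0,1/2]$ such that $\mu\ge E$ on $[\sigma,1-\sigma]$. Then $\sigma_E$ is nondecreasing in $E$, and admissibility gives $\sigma_E<1/(1+\bar\rho)\le1/2$. Consider the wedge

$$\psi_E(t,z)=tE+\min\{\sigma_Ez,(1-\sigma_E)z\}.$$

It is a subsolution, because a test function touching it from above has $\phi_t=E$ and $\phi_z\in[\sigma_E,1-\sigma_E]$. If $E>\mu_{\min}$, then $\mu(\sigma_E)=E$. No test function touches the wedge from below at $z=0$, so in this case it is a solution.

**Lemma 2.** *Let $\mu_{\min}<E\le\bar E$ and $G=v-\psi_E$. For $t\ge0$ and $0\le z_1<z_2<z_3$,*

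$$G(t,z_2)\le\max\{G(t,z_1),G(t,z_3)\}.$$

*Proof.* Call the right side $d$. By Lemma 1, $G$ is even in $z$. The claim holds at $t=0$, since $G(0,\cdot)$ is convex on $[0,\infty)$. Let $t>0$.

By (4) and evenness, for each $(t',z)$ with $z\ge0$ and each $h\le t'$ there is $z'\ge0$ with $|z'-z|\le Lh$ and $G(t'-h,z')\le G(t',z)$. Iterate this with $h=t/N$ and let $N\to\infty$. The Arzelà–Ascoli theorem gives Lipschitz paths $\gamma_1,\gamma_3:[0,t]\to[0,\infty)$ that end at $z_1,z_3$ and along which $G\le d$.

Let $t_0$ be the last time at which the paths meet, or $0$ if they never do. Let

$$\Omega=\{(t',z):t_0\le t'\le t,\ \gamma_1(t')\le z\le\gamma_3(t')\}.$$

We have $G\le d$ on the sides of $\Omega$. The same holds on its bottom, which is either a point of both paths or an interval at time zero.

Suppose $G(t,z_2)>d$. Then for small $\epsilon>0$ the function $G-\epsilon/(t-t')$ has a maximum over $\Omega$ that exceeds $d$, and hence lies at an interior point. There $z>0$, so $\phi=\psi_E+\epsilon/(t-t')$ is smooth. It satisfies $\phi_t>E=\mu(\phi_z)$, contradicting the subsolution property of $v$. ∎

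**Lemma 3.** *For $0\le E\le\bar E$ there are finite times $\tau_E$, nondecreasing in $E$ and with $\tau_0=0$, such that:*

*(i) $v(\tau_E,z)\ge u(\tau_E)+\sigma_Ez$ for all $z\ge0$;*

*(ii) $u(t)-tE$ is nonincreasing on $[0,\tau_E]$ and nondecreasing on $[\tau_E,\infty)$.*

*In particular $S(E)=\tau_EE-u(\tau_E)$.*

*Proof.* Call $t$ *good* if $v(t,z)\ge u(t)+\sigma_Ez$ for all $z\ge0$. The good times form a closed set, which shrinks as $E$ grows. We let $\tau_E$ be the first good time.

If $E\le\mu_{\min}$, then $\sigma_E=0$ and $\tau_E=0$, and (ii) follows from $v_t\ge\mu_{\min}$.

Let $E>\mu_{\min}$, and note that $G(t,0)=u(t)-tE$. If $t$ is good, then (4) gives

$$G(t',0)\ge G(t,0)\quad\text{for all }t'\ge t.\tag{8}$$

If $t$ is not good, there is $z_3>0$ with $G(t',z_3)<G(t',0)$ for all $t'$ near $t$. For such $t'$, Lemma 2 gives $G(t',z)\le G(t',0)$ whenever $|z|\le z_3$. Then (4) gives $G(t'+h,0)\le G(t',0)$ for $Lh\le z_3$. Hence $G(\cdot,0)$ is nonincreasing on every interval whose interior has no good time.

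By (7), $G(t,0)\to\infty$, so a good time exists. This proves (i) and the first half of (ii). For the second half, let $\tau_E\le t<t'$ and let $t_1$ be the last good time not after $t$. Then $G(t,0)\le G(t_1,0)\le G(t',0)$ by (8). ∎

Lemma 3 shows that $\tau_{\bar E}$ is a subgradient of $S$ at $\bar E$, so $\tau_{\bar E}\ge\bar\tau$. Define $\hat S=S$ on $[0,\bar E]$, and

$$\hat S(E)=S(\bar E)+\tau_{\bar E}(E-\bar E)\quad\text{on }[\bar E,\mu_{\max}].$$

This function is convex, continuous and nondecreasing.

**Corollary 1.** *For all $t\ge0$, $\ u(t)\le\max_{0\le E\le\mu_{\max}}[tE-\hat S(E)]$.*

*Proof.* For $t\le\tau_{\bar E}$, let $E=\sup\{E'\le\bar E:\tau_{E'}\le t\}$. Apply Lemma 3(ii) at $E$ and at levels tending to $E$ from either side. It shows that $u(t')-t'E$ is nonincreasing for $t'\le t$ and nondecreasing for $t'\ge t$. Hence $u(t)=tE-S(E)$.

For $t>\tau_{\bar E}$, we have $u(t)\le u(\tau_{\bar E})+(t-\tau_{\bar E})\mu_{\max}=t\mu_{\max}-\hat S(\mu_{\max})$. ∎

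## IV. An Inner Bound to the Trade Off

**Theorem 2.** *Let $0\le\rho\le\bar\rho$, $0\le E\le E_0(\rho)$ and $T\ge0$. Then, uniformly in $M$,*

$$J(M,n,nT)\le M^\rho\exp\{-n[E-TS(E)]+o(n)\}.$$

Until Section IV-D we assume that all transition probabilities are positive. Fix $\rho$, put $s=1/(1+\rho)$, and write $\|w\|=(\sum_mw_m^s)^{1/s}$. All vectors $w$ are positive, of any length $M\ge2$. We denote the largest entry of $w$ by $a$, and the value of $\|\cdot\|$ on the remaining entries by $b$.

### A. Coding for Communication

The first lemma shows that a wedge is available to the encoder however many messages there are.

**Lemma 4.** *For $0\le E\le E_0(\rho)$ and $\delta>0$ there are a function $\Phi$ and a constant $c$, independent of $M$, such that for every $w$:*

*(i) $\Phi(w)\le\|w\|$;*

*(ii) $c\,\Phi(w)\ge a^{1-\sigma_E}b^{\sigma_E}$ if $a\ge b$, and $c\,\Phi(w)\ge\|w\|$ if $a<b$;*

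*(iii) there are inputs $x_1,\dots,x_M$ with $\sum_y\Phi\big((w_mW(y|x_m))_m\big)\le e^{-E+\delta}\Phi(w)$.*

*Proof.* Write $\sigma=\sigma_E$. Let $\epsilon\in(0,1)$ be small and $\kappa=\epsilon^{-2}$. With $\mathsf H$ denoting entropy, define

$$\ln\Phi(w)=\max_\pi\Big[\sum_m\pi_m\ln w_m+\frac1s\mathsf H(\pi)-\frac\kappa2\sum_m\pi_m^2\Big].\tag{9}$$

The maximum is over probability vectors with all entries at most $1-\sigma$.

Without this constraint and the quadratic term, the maximum equals $\ln\|w\|$. This gives (i). For (ii) take $c=e^{\kappa/2}$. If $a\ge b$, give mass $1-\sigma$ to the largest entry and mass $\sigma(w_m/b)^s$ to each other entry. If $a<b$, take $\pi_m=(w_m/\|w\|)^s$, which is less than $1/2$.

For (iii), let $\pi$ be the maximizer in (9). Its entries are positive, because entropy has infinite slope at zero. Given inputs and an output $y$, put $\ell_m=\ln W(y|x_m)$ and $w'_m=w_me^{\ell_m}$. The first order optimality of $\pi$ gives

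$$\ln\frac{\Phi(w')}{\Phi(w)}\le\max_{\pi'}\Big[\sum_m\pi'_m\ell_m-\frac1s\mathsf D(\pi'\|\pi)-\frac\kappa2|\pi'-\pi|^2\Big],\tag{10}$$

where $\mathsf D$ is the Kullback–Leibler divergence and $|\cdot|$ is the Euclidean norm.

Let $\mathcal A$ be any set of at most $1/\epsilon$ messages and put $p_0=\pi(\mathcal A^c)$. Let $\tilde P$ be the distribution of $x_m$ when $m$ is drawn from $\pi$ conditioned on $\mathcal A^c$; it is arbitrary if $p_0=0$. By the chain rule for divergence and the Gibbs variational formula, the first two terms in (10) sum to at most

$$\sum_{m\in\mathcal A}\pi'_m\ell_m+\pi'(\mathcal A^c)\ln W_{\tilde P}(y).$$

All the logarithms here lie in $[-B,0]$. Replacing $\pi'$ by $\pi$ therefore changes this expression by at most $B\epsilon^{-1/2}|\pi'-\pi|$. After the quadratic term is subtracted, the change is at most $B^2\epsilon/2$. Thus

$$\frac{\Phi(w')}{\Phi(w)}\le e^{B^2\epsilon/2}\,W_{\tilde P}(y)^{p_0}\prod_{m\in\mathcal A}W(y|x_m)^{\pi_m}.\tag{11}$$

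*Case 1: $\pi_i\ge s$ for some $i$.* Since $s\ge\sigma$, we have $\pi_i\in[\sigma,1-\sigma]$, and so $\mu(1-\pi_i)\ge E$. Let $(x,x')$ attain $\mu(1-\pi_i)$. Assign $x$ to message $i$ and $x'$ to all others, and take $\mathcal A=\{i\}$. The sum of (11) over $y$ is at most $e^{B^2\epsilon/2-E}$.

*Case 2: all $\pi_m<s$.* Take $\mathcal A=\{m:\pi_m>\epsilon\}$ and let $P$ attain $E_0(\rho)$. Lay out the other messages as consecutive intervals of lengths $\pi_m$. Cut the resulting segment into pieces of lengths $p_0P(x)$, and give each message the letter of the piece containing its left end. Then $|p_0\tilde P(x)-p_0P(x)|\le\epsilon$ for each $x$, so

$$p_0\ln\frac{W_{\tilde P}(y)}{W_P(y)}\le\frac{|\mathcal X|e^B\epsilon}{s}.$$

Draw the letters of the messages in $\mathcal A$ independently from $P$. Since $\pi_m\le s$, Jensen's inequality bounds the mean of $W(y|x_m)^{\pi_m}$ by $W_P(y)^{\pi_m}$. Hence, for some assignment, the sum of (11) over $y$ is at most $e^{O(\epsilon)}\sum_yW_P(y)=e^{O(\epsilon)-E_0(\rho)}$.

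In both cases a sufficiently small $\epsilon$, independent of $M$, gives (iii). ∎

### B. Coding for Control

Define

$$N_j=\sup_w\frac{Q_j(w)}{\|w\|},\qquad K_j=\max_{i\le j}\frac{N_i}{q_i(1,1)}.$$

Note that $N_j\le1$ and $2^{-1/s}\le K_0\le1$. While one message dominates, the encoder can treat all the others as a single rival.

**Lemma 5.** *If $a\ge b$, then $Q_j(w)\le c_0K_j\,q_j(a,b)$, where $c_0=2^{1/s}e^B$.*

*Proof.* We use induction on $j$. The entries other than $a$ sum to at most $b$, so $Q_0(w)\le q_0(a,b)$.

For $j\ge1$, let $(x,x')$ be optimal for $q_j(a,b)$. Assign $x$ to the dominant message and $x'$ to all others. Output $y$ produces a vector $w'$, and changes $(a,b)$ to $(a',b')=(aW(y|x),bW(y|x'))$.

If $a'\ge b'$, the induction hypothesis applies to $w'$. Otherwise $a'<b'\le e^Ba'$, so $\|w'\|\le c_0a'$ and

$$Q_{j-1}(w')\le c_0a'N_{j-1}\le c_0K_j\,a'q_{j-1}(1,1)\le c_0K_j\,q_{j-1}(a',b').$$

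Summing over $y$ completes the induction. ∎

### C. Error Analysis

Fix a level $E\le E_0(\rho)$ and put $j_0=\lfloor\theta\tau_E\rfloor$. As $\theta\to\infty$, uniformly over $a\ge b>0$,

$$q_{j_0}(a,b)\le a^{1-\sigma_E}b^{\sigma_E}\,e^{-\theta u(\tau_E)+o(\theta)}.\tag{12}$$

When $\theta^{-1}\ln(a/b)\le2+2u(\tau_E)$, this follows from Lemmas 1 and 3(i). Otherwise it follows from $q_{j_0}(a,b)\le e^\theta b$ and $\sigma_E\le1/2$.

Let $\Phi$ be the function of Lemma 4. Then for every $w$,

$$Q_{j_0}(w)\le K_{j_0}\,e^{-\theta u(\tau_E)+o(\theta)}\,\Phi(w).$$

For $a\ge b$ this follows from Lemma 5, (12) and Lemma 4(ii). For $a<b$ it follows from $Q_{j_0}(w)\le K_{j_0}q_{j_0}(1,1)\|w\|$, Lemma 1 and Lemma 4(ii).

Now apply Lemma 4(iii) repeatedly in (1), and then Lemma 4(i). For all $j\ge j_0$ we get

$$N_j\le K_{j_0}\exp\{-\theta u(\tau_E)-(j-j_0)(E-\delta)+o(\theta)\},\tag{13}$$

where the $o(\theta)$ term does not depend on $j$.

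It remains to control $K_{j_0}$. Put $d(E)=\limsup_{\theta\to\infty}\theta^{-1}\ln K_{\lfloor\theta\tau_E\rfloor}$, so that $d(0)=0$. Let $E<E'\le E_0(\rho)$. By Lemma 1 and Lemma 3(ii) at level $E'$,

$$q_j(1,1)\ge\exp\{-\theta u(\tau_E)-(j-j_0)E'-o(\theta)\}\quad\text{for }j_0\le j\le\theta\tau_{E'}.$$

Divide (13) by this bound and let $\delta\downarrow0$. The result is

$$d(E')\le d(E)+(\tau_{E'}-\tau_E)(E'-E).$$

Summing over a partition of $[0,E]$ into $k$ equal parts gives $d(E)\le\tau_EE/k$ for every $k$. Hence $K_{j_0}=e^{o(\theta)}$.

Now put $\theta=nT$. If $n\ge j_0$, then (13) and $S(E)=\tau_EE-u(\tau_E)$ give, since $\delta$ is arbitrary,

$$N_n\le\exp\{-nE+\theta S(E)+o(n)\}.$$

If $n<j_0$, the same bound follows from $N_n\le K_{j_0}q_n(1,1)$, Lemma 1 and (3). Finally,

$$J(M,n,\theta)\le N_n\|(1,\dots,1)\|/M=M^\rho N_n.$$

This proves Theorem 2 for positive channels.

### D. Channels with Zero Transition Probabilities

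The case $E=0$ is trivial, so let $E>0$. The receiver can simulate the positive channel $W^\gamma=(1-\gamma)W+\gamma/|\mathcal Y|$. Hence $J$ for $W$ is at most $J$ for $W^\gamma$. As $\gamma\downarrow0$, we have $E_0^\gamma(\rho)\to E_0(\rho)$, and $\mu^\gamma\to\mu$ uniformly on compact subsets of $(0,1)$. Thus $\bar\rho$ remains admissible for small $\gamma$.

For $\eta\in(0,1/2)$, let $\tilde v$ solve the equation in (2) with initial data $\tilde v_0=(1-2\eta)v_0+\eta(z-1)$. Then

$$0\le v_0-\tilde v_0\le\eta(1+|z|),$$

and (4) gives $\tilde v(t,0)\ge u(t)-\eta(1+Lt)$.

The slopes of $\tilde v_0$ lie in $[\eta,1-\eta]$. By (4) and translation invariance, so do the $z$-slopes of $\tilde v$. Therefore $\tilde v-t\sup_{[\eta,1-\eta]}|\mu-\mu^\gamma|$ is a subsolution for $\mu^\gamma$, and it lies below $v^\gamma$.

Given $\epsilon\in(0,E)$, choose first $\eta$ and then $\gamma$ small. Then $u^\gamma(t)\ge u(t)-\epsilon(1+t)$ for all $t$, so $S^\gamma(E-\epsilon)\le S(E)+\epsilon$. Also $E-\epsilon\le E_0^\gamma(\rho)$. Apply the positive case at level $E-\epsilon$ and let $\epsilon\downarrow0$. This completes the proof of Theorem 2. ∎

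## V. A Matching Outer Bound

### A. A Straight Line Bound with an Adaptive Break Point

Let $\rho(E)=\sup\{\rho:E_0(\rho)\le E\}$, which may be infinite. The following bound holds at all rates and does not require $E_0$ to be concave.

**Theorem 3.** *If $T\ge0$ and $\liminf n^{-1}\ln M_n\ge R>0$, then*

$$\limsup_{n\to\infty}-\frac1n\ln J(M_n,n,nT)\le\Gamma:=\max_{0\le E\le\mu_{\max}}\big[E-R\rho(E)-T\hat S(E)\big].$$

*Proof.* Put $M=M_n$, $\theta=nT$ and $U(t)=\max_E[tE-\theta\hat S(E)]$. By Lemma 1 and Corollary 1, uniformly for $0\le t\le n$,

$$q_t(1,1)\ge e^{-U(t)-o(n)}.\tag{14}$$

*Step 1: a rule for choosing $\rho$.* Let $\hat\rho(E)=\min\{\rho(E),\mu_{\max}/R\}$. Replacing $\rho(E)$ by $\hat\rho(E)$ does not change $\Gamma$, because the affected terms are non-positive and the term $E=0$ is zero. Let $\mathcal K$ be the convex hull of the points $(E,\hat\rho(E),\hat S(E))$. It is compact. With $\eta=n^{3/4}$, define

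$$\Theta(t,r)=\max_{(E,\rho,c)\in\mathcal K}\Big[tE-r\rho-\theta c-\frac\eta2(E^2+\rho^2)\Big].$$

Let $r\ge0$ and let $(E,\rho,c)$ be a maximizer. Convexity of $\hat S$ gives $c\ge\hat S(E)$. Hence $\rho\le\hat\rho(E)$, since otherwise $(E,\hat\rho(E),\hat S(E))$ would be strictly better. Therefore

$$E_0(\rho)\le E.\tag{15}$$

Strong concavity in $(E,\rho)$ gives, for all real $t'$ and $r'$,

$$\Theta(t-t',r-r')\le\Theta(t,r)-t'E+r'\rho+\frac{t'^2+r'^2}{2\eta}.\tag{16}$$

*Step 2: tilted channels.* For each $\rho$ there is an output distribution $\nu^*$, the Rényi center, such that

$$-(1+\rho)\ln\sum_yW(y|x)^s\nu^*(y)^{1-s}\le E_0(\rho)\quad\text{for all }x.$$

See [16, Thm. 5.6.5] or [3, Sec. II]. For $\rho=0$ any positive distribution will do. Put $\nu_\rho=(1-1/n)\nu^*+1/(n|\mathcal Y|)$, and let $V_\rho(y|x)$ be proportional to $W(y|x)^s\nu_\rho(y)^{1-s}$. Whenever $V_\rho(y|x)>0$, substitution gives

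$$\ln\frac{V_\rho(y|x)}{W(y|x)}+\rho\ln\frac{V_\rho(y|x)}{\nu_\rho(y)}\le E_0(\rho)+\frac{2\rho}n,\qquad\Big|\ln\frac{V_\rho(y|x)}{\nu_\rho(y)}\Big|\le B_n,\tag{17}$$

where $B_n=2B+2\ln(n|\mathcal Y|)$.

*Step 3: an auxiliary process.* Fix an encoder that attains the minima in (1). Put

$$k=\lceil\sqrt n\rceil,\qquad\xi=\ln(2n+2)+|\mathcal Y|\,\frac nk\ln(k+1)=o(n).$$

Draw the message uniformly, and start from $t=n$, $r=\ln M-\xi$ and $A=0$. Stop if $t<k$ or $r<kB_n$. Otherwise take $\rho$ from a maximizer for $\Theta(t,r)$, and run the encoder for $k$ steps over the channel $V_\rho$. Then update the three variables, with sums taken over these $k$ steps:

$$t\leftarrow t-k,\qquad r\leftarrow r-\sum\ln\frac{V_\rho}{\nu_\rho},\qquad A\leftarrow A+\sum\ln\frac{V_\rho}{W}.$$

Repeat until the process stops. For large $n$, we have $r\ge0$ throughout.

By (15), (16) and (17), each subblock increases $A+\Theta(t,r)$ by at most $k^2(1+B_n^2)/(2\eta)+2k\rho/n$. The total increase is $O(n^{3/4}\ln^2n)$. At the start, $\Theta\le n\Gamma+o(n)$.

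At the stop, $\Theta(t,r)\ge U(t)-o(n)$. If $r<kB_n$, this is immediate from the definition of $\Theta$. If $t<k$, it follows from $\Theta\ge0$ and $U(t)\le k\mu_{\max}$. Thus, on every path, at the stop

$$A\le n\Gamma-U(t)+o(n).\tag{18}$$

*Step 4: the break point.* There is an $n_1$ such that the process stops after exactly $n_1$ channel uses with probability at least $1/(n+1)$. Let $\mathcal B$ be the set of pairs $(m,y^{n_1})$ on which it does so.

Let $\hat\nu(y^{n_1})$ be the product, over subblocks, of the largest probability that an i.i.d. distribution gives to the subblock. It does not depend on $m$, and counting types gives

$$\sum_{y^{n_1}}\hat\nu(y^{n_1})\le(k+1)^{|\mathcal Y|n/k}.$$

Since $r\ge0$, each pair in $\mathcal B$ has auxiliary probability at most $e^{-\xi}\hat\nu(y^{n_1})$.

Write $w_m$ for the true likelihood of message $m$ given $y^{n_1}$, and let $\hat m$ maximize it. The pairs in $\mathcal B$ with $m=\hat m$ have total auxiliary probability at most $1/(2n+2)$, by the choice of $\xi$. So the remaining pairs have auxiliary probability at least $1/(2n+2)$. The true probability of a pair is $e^{-A}$ times its auxiliary probability, and (18) gives

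$$\frac1M\sum_{y^{n_1}}\sum_{m\ne\hat m}w_m\ge\exp\{-n\Gamma+U(n-n_1)-o(n)\}.\tag{19}$$

*Step 5: the rest of the block.* Sort the $w_m$ in decreasing order and group them in consecutive pairs. Superadditivity and monotonicity give

$$Q_{n-n_1}(w)\ge q_{n-n_1}(1,1)\,(w_{(2)}+w_{(4)}+\cdots)\ge\frac12\,q_{n-n_1}(1,1)\sum_{m\ne\hat m}w_m.$$

For the chosen encoder, $J=M^{-1}\sum_{y^{n_1}}Q_{n-n_1}(w)$. Combining (14) and (19) gives $J\ge e^{-n\Gamma-o(n)}$. ∎

### B. Proof of Theorem 1

Theorem 2 with $E=E_0(\rho)$ gives the lower bound in (5). By Theorem 3, it suffices to show that levels $E>\bar E$ can be dropped from $\Gamma$.

In case (a), $E-R\rho(E)$ is maximized at some level not above $\bar E$, and $\hat S$ is nondecreasing. In case (b), the term at $E>\bar E$ exceeds the term at $\bar E$ by at most

$$(E-\bar E)(1-R/\bar R-T\bar\tau)\le0.$$

Hence $\Gamma=\Lambda(R,T)$ in both cases, and (5) follows.

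If $\Lambda(R,T)\ge E_{\rm x}$, the codes attaining $J$ have erasure exponent at least $E_{\rm x}$ and error exponent at least $E_{\rm x}+T$. Conversely, any sequence with these exponents has $P_{\rm x}+e^{nT}P_{\rm e}\le e^{-nE_{\rm x}+o(n)}$, and Theorem 3 then forces $\Gamma\ge E_{\rm x}$. In case (a), for $0<E_{\rm x}\le E_{sp}(R)$, this shows

$$\mathcal E(R,E_{\rm x})=E_{\rm x}+\sup\{T\ge0:\Lambda(R,T)\ge E_{\rm x}\},$$

which is (6).

For larger $E_{\rm x}$, Theorem 3 at $T=0$ bounds the error exponent by $E_{sp}(R)$. Theorem 2 at $T=0$ attains this value, and at $\theta=0$ an optimal decoder need never erase. ∎

## VI. Special Cases

### A. A Closed Form for the Penalty

Let $\mu^{\cap}$ be the least concave majorant of $\mu$ on $[0,1]$, and put

$$S_0(E)=\min\{\sigma\ge0:\mu^{\cap}(\sigma)\ge E\}.$$

This is the penalty that corresponds to the erasure free two message trade off used in the outer bound of [8].

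**Theorem 4.** *For $0\le E\le\bar E$ we have $S_0(E)\le S(E)\le\sigma_E$. If $\{\sigma\in[0,1]:\mu(\sigma)\ge E\}$ is an interval for every $E\le\bar E$, then $S=S_0$ on $[0,\bar E]$.*

*Proof.* Since $v_0(z)\ge\psi_E(0,z)-\sigma_E$, comparison gives $S(E)\le\sigma_E$.

By Hopf's formula [21],

$$\bar v(t,z)=\max_{0\le\sigma\le1}[t\mu(\sigma)+\sigma(z-1)]$$

is the solution with initial data $\max(0,z-1)\ge v_0(z)$. Hence $u\le\bar u:=\bar v(\cdot,0)$. The minimax theorem gives $\sup_t[tE-\bar u(t)]=S_0(E)$, so $S\ge S_0$.

Now assume the interval property. Let $t^*$ be the smallest minimizer of the convex function $\bar u(t)-tE$. Every maximizer $\sigma$ in $\bar u(t)$ is at most $1/2$. For $t<t^*$ every maximizer has $\mu(\sigma)<E$. At $t^*$ some maximizer has $\mu(\sigma)\ge E$, and hence $\sigma\ge\sigma_E$.

Put $f(t,z)=\bar v(t,|z|)+\min(0,z)$, so that $f(0,\cdot)=v_0$. We claim that $f$ is a subsolution for $t<t^*$. Only $z=0$ needs checking. Let $\phi$ touch $f$ from above at $(t,0)$, and let $\sigma$ be a maximizer in $\bar u(t)$. Then $\phi$ also touches

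$$t\mu(\sigma)-\sigma+\min\{\sigma z,(1-\sigma)z\}$$

from above there. So $\phi_t=\mu(\sigma)$ and $\phi_z\in[\sigma,1-\sigma]$, and the interval property gives $\phi_t\le\mu(\phi_z)$.

Thus $v\ge f$ up to time $t^*$. In particular $u=\bar u$ on $[0,t^*]$, and $v(t^*,z)\ge\bar u(t^*)+\psi_E(0,z)$. Comparison with the wedge gives $u(t)\ge\bar u(t^*)+(t-t^*)E$ for $t\ge t^*$. Therefore $S(E)\le t^*E-\bar u(t^*)=S_0(E)$. ∎

The interval property holds whenever each non-empty set $\{\sigma\in[0,1]:\mu_{xx'}(\sigma)\ge E\}$ contains $1/2$. This covers **every binary input channel**, because $\mu_{01}(1/2)=\mu_{10}(1/2)>\bar E$. It also covers **every pairwise reversible channel**, that is, every channel for which each $\mu_{xx'}$ is maximal at $1/2$.

### B. Small Erasure Exponents

**Corollary 2.** *For every $0<R<C$, formula (6) holds for all sufficiently small $E_{\rm x}>0$.*

*Proof.* If $W$ has a zero entry, then $\mu_{\min}>0$, so $S$ vanishes near zero. By Theorem 2, both sides of (6) are infinite for small $E_{\rm x}$.

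Otherwise let $D=\max_{x,x'}\mathsf D(W(\cdot|x)\|W(\cdot|x'))=\mu'(0)$. Strict concavity of $\mu_{xx'}$ for distinct rows gives $\mu(\sigma)<D\sigma$ for $\sigma>0$. Hence $S(E)\ge S_0(E)>E/D$ for $E>0$, and so $\bar\tau>1/D$. Also $\sigma_E/E\to1/D$ as $E\downarrow0$.

Let $T^*$ be the supremum in (6). These facts show that $T^*\to(1-R/C)D$ as $E_{\rm x}\downarrow0$. Since $\bar R\le\bar E/\bar\rho\le C$, condition (b) holds for all $T\ge T^*$ once $E_{\rm x}$ is small. The argument of Section V-B then gives (6). ∎

The limit $(1-R/C)D$ is Burnashev's exponent [5].

### C. A Channel for Which the Closed Form Fails

Let $0\le E<E'\le\bar E$. Lemma 3(i) at $z=1$ gives $\sigma_E\le v(\tau_E,1)\le\tau_E\mu_{\max}$. Therefore

$$S(E')\ge S(E)+\tau_E(E'-E)\ge(E'-E)\,\sigma_E/\mu_{\max}.\tag{20}$$

Consider the channel

$$W=\begin{bmatrix}0.81&0.09&0.1\\0.9(1-\gamma)&0.1(1-\gamma)&\gamma\\0.099&0.891&0.01\end{bmatrix},$$

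and put $\lambda=\ln(10/9)\approx0.105$. At $\gamma=0$ we have $\mu_{12}(\sigma)=(1-\sigma)\lambda$, and every other ordered pair has $\mu_{xx'}(0.02)<0.05$. Thus $\mu(0.02)=0.98\lambda$. The uniform distribution on the last two inputs gives $E_0(1)>0.22$.

Take $E=0.985\lambda$ and $E'=0.99\lambda$, and let $\gamma\downarrow0$. Eventually $\sigma_E>0.02$, and $\mu_{\max}\le2\mu(1/2)$ stays bounded. By (20), $S(E')$ stays away from zero.

On the other hand, $\mu_{12}(\sigma)$ eventually exceeds $E'$ for each fixed $\sigma\in(0,0.01)$. Hence $S_0(E')\to0$. So on positive channels, and at levels below $E_0(1)$, the ratio $S/S_0$ can be arbitrarily large.

## VII. Discussion

Above the critical rate, the errors-and-erasures performance of a DMC with feedback depends on the channel only through the two scalar functions $E_0$ and $\mu$. The first gives the cost of isolating one message. The second, through (2), gives the cost of confirming it before the deadline.

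Equation (2) is easy to approximate. Changing $\mu$ by at most $\epsilon$ on $[0,1]$ changes $v$ by at most $\epsilon t$, and for piecewise linear $\mu$ the solution is given by front tracking [22].

The encoder behind Theorem 2 differs from a two phase scheme in two respects. It returns to communication whenever the leading message loses its lead. Also, its choice of accept and reject letters depends on both the lead and the time left. It keeps a weight for every message, and we make no claim about its complexity.

Theorem 1 does not cover points of the triangle $R/\bar R+T\bar\tau<1$ at which condition (a) fails. That region contains the erasure free problem at low rates. Theorems 2 and 3 remain valid there, but they need not meet.

## Appendix: The Limit of the Two Message Recursion

*Proof of Lemma 1.* For $t\in\theta^{-1}\mathbb Z_{\ge0}$ put $v^\theta(t,z)=-\theta^{-1}\ln q_{\theta t}(1,e^{-\theta z})$, and interpolate linearly in $t$.

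Monotonicity and homogeneity of $q_j$ show that the $z$-slopes of $v^\theta$ lie in $[0,1]$. Symmetry of $q_j$ gives $v^\theta(t,-z)=v^\theta(t,z)-z$. Superadditivity gives $q_{j+1}\le q_j$, and the existence of a common output gives $q_{j+1}\ge e^{-B}q_j$. Finally $q_0(a,b)=\min\{a+b,e^\theta a,e^\theta b\}$, so $v^\theta(0,\cdot)\to v_0$.

Thus every sequence $\theta\to\infty$ has a subsequence along which $v^\theta$ converges, uniformly on compact sets, to a Lipschitz function $f$. By uniqueness it suffices to show that $f$ is a solution.

Since $q_j(a,0)=q_j(0,b)=0$, only common outputs contribute to (1). At grid times $t>0$ the recursion reads

$$1=\min_{x,x'}\sum_yW(y|x)\exp\Big\{\theta\Big[v^\theta(t,z)-v^\theta\Big(t-\frac1\theta,\ z+\frac1\theta\ln\frac{W(y|x)}{W(y|x')}\Big)\Big]\Big\}.$$

Suppose $f-\phi$ has a local maximum at a point with $t>0$. We may take it to be strict. In a fixed small neighborhood of that point, the maximizers of $v^\theta-\phi$ over grid times converge to it. At such a maximizer, replacing $v^\theta$ by $\phi$ does not increase any bracket above. A first order expansion then gives

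$$1\ge\exp\{\phi_t-\mu(\phi_z)+o(1)\}.$$

Hence $\phi_t\le\mu(\phi_z)$. At local minima all the inequalities are reversed. ∎
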